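\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}_\ell}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact CMB multipoles in a spatially closed background, and an analytic formula with a proven error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection of scalar perturbations onto the microwave sky of a closed universe is carried out exactly. The TT, TE and EE multipole coefficients are expressed, for arbitrary line of sight sources, through the flat space hypergeometric kernel and a coefficient function that does not depend on $\ell$. No hyperspherical Bessel function remains, and the result extends to an open universe. From it we derive an elementary formula with an explicit $O(\ell^{-2})$ error bound, uniform in the curvature and in the radial width of the source. For a scale invariant spectrum and any scale independent radial window, the logarithm of the ratio of the exact to the elementary spectrum is at most $5/(8\ell^2)$ in modulus, and this constant is optimal. In the hydrodynamic limit we correct the formula of Niazy and Abbassi, whose projection error is shown to be of order $\ell^{-1/2}$ with an unbounded coefficient.
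\end{abstract}

\maketitle

\section{Introduction}

Constraints on spatial curvature from the cosmic microwave background (CMB) rest on a calculation with two steps. One first evolves the perturbations to obtain source functions, and then projects these sources onto the sky. Curvature acts mainly in the second step. An analytic treatment of the projection shows how it enters the spectra, provided that the error of the treatment is known.

For a flat universe the subject is well developed. Analytic spectra are given in Refs.~\cite{HS,Weinberg} and have been refined in Ref.~\cite{Park}. Corrections to the flat sky approximation are found as formal series, and tested numerically, in Refs.~\cite{BPU,Gao}. The projection can also be done exactly, by expanding the sources in powers of the wave number and integrating each power in closed form \cite{FFT}.

Less is available in curved space. Niazy and Abbassi \cite{NA} obtained an analytic TT spectrum for a closed universe, and later treated polarization \cite{NA2}. They assume sudden last scattering, omit the integrated Sachs-Wolfe (ISW) effect, and replace the hyperspherical Bessel functions by phase averaged WKB expressions. More accurate methods approximate these functions by Airy functions \cite{Kosowsky} or by flat Bessel functions with a modified argument \cite{LT,Lewis}. The latest construction \cite{Lewis} reaches errors near $10^{-4}$ of the peak value, with a range of validity that is calibrated numerically. The power law method has been used with curvature through a mapping that neglects terms of second order in the curvature \cite{DES}. To our knowledge no exact curved counterpart of that method has been given, nor an analytic curved spectrum with a proven error bound.

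We supply both. The exact result is Eq.~(\ref{exactC}). The elementary formula is Eq.~(\ref{C0}), with the bound (\ref{bound}). Neither assumes sudden last scattering, and both cover the ISW effect, reionization and polarization. The source functions are taken as given.

Our starting point comes from conformal geometry. The fractional Laplacian of flat space has conformally related versions on the sphere and on the cylinder, and their eigenvalues are known ratios of gamma functions \cite{Branson,DG}. Section~\ref{s3} derives these facts in the form we need. Fourier analysis in the logarithm of the distance was used for flat cosmologies in Ref.~\cite{HC}. Our contribution is to turn these facts into a formula for arbitrary spectra in curved space, and to obtain the error bounds and their consequences.

Section~\ref{s2} fixes the notation. In Sec.~\ref{s3} we sum over the modes for a family of spectra, and in Sec.~\ref{s4} we expand any spectrum in that family. Section~\ref{s5} contains the elementary formula and its error. Section~\ref{s6} treats the hydrodynamic limit, and Sec.~\ref{s7} compares the outcome with earlier results. An estimate for gamma functions is proved in the Appendix.

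\section{Multipole coefficients in a closed background; a short review}\label{s2}

We measure comoving lengths in units of the curvature radius $\alpha$, so that space is the unit three-sphere with radial coordinate $0<\chi<\pi$. Throughout, $\ell\ge2$ and
\begin{equation}
L=\ell+\tfrac12,\qquad s=\sin\chi,\qquad y=\ln\tan(\chi/2).
\end{equation}
The values at a second radius $\chi'$ are $s'$ and $y'$.

The hyperspherical Bessel functions $\Phi_{n\ell}$, with integer $n>\ell$, are the regular solutions of
\begin{equation}\label{ode}
\partial_\chi^2\Phi_{n\ell}+2\cot\chi\,\partial_\chi\Phi_{n\ell}+\Big[n^2-1-\frac{\ell(\ell+1)}{s^2}\Big]\Phi_{n\ell}=0 .
\end{equation}
We use two standard properties \cite{AS}. The functions $u_n=\sqrt{2/\pi}\,n s\,\Phi_{n\ell}$ form an orthonormal basis of $L^2(0,\pi)$. They also obey the addition theorem
\begin{equation}\label{add}
\Phi_{n\ell}(\chi)\Phi_{n\ell}(\chi')=\frac12\int_{-1}^1\frac{\sin nr}{n\sin r}\,P_\ell(\mu)\,\dd\mu,
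\qquad \cos r=\cos\chi\cos\chi'+ss'\mu ,
\end{equation}
where $r$ is the geodesic distance. The integral vanishes for $n\le\ell$.

Put $\chi'=\chi$ in Eq.~(\ref{add}), take $r$ as the variable and integrate by parts. Since $|P_\ell|\le1$ and the total variation of $P_\ell$ is at most $2\ell$, we find
\begin{equation}\label{ub}
(ns\,\Phi_{n\ell})^2\le\ell+1 .
\end{equation}
Equation~(\ref{ode}) then gives $\partial_\chi^2u_n=O(n^2)$, and hence $\partial_\chi u_n=O(n)$, locally uniformly in $\chi$.

The line of sight solution of the linear Boltzmann equation \cite{ZSB} gives, for $X,Y\in\{T,E\}$,
\begin{equation}\label{los}
C^{XY}_\ell=p^X_\ell p^Y_\ell\,\frac2\pi\sum_{n>\ell}n^2P(n)\int\dd\chi\,S^X(n,\chi)\Phi_{n\ell}(\chi)\int\dd\chi'\,S^Y(n,\chi')\Phi_{n\ell}(\chi').
\end{equation}
Here $P$ is the primordial spectrum, $p^T_\ell=1$ and $p^E_\ell=[(\ell+2)!/(\ell-2)!]^{1/2}$. The sources $S^X$ do not depend on $\ell$. They contain the visibility function and the Sachs-Wolfe, Doppler, quadrupole and ISW terms. We assume that they lie in $0<\chi<\pi$ and that Eq.~(\ref{los}) converges absolutely. The problem is then to evaluate
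\begin{equation}
\K[f](\chi,\chi')=\frac2\pi\sum_{n>\ell}n^2f(n)\,\Phi_{n\ell}(\chi)\Phi_{n\ell}(\chi') .
\end{equation}
A spectrum $f$ and its correlation function $\xi$ are related by
\begin{equation}\label{xi}
\xi(r)=\frac1{2\pi^2}\sum_{n\ge1}nf(n)\frac{\sin nr}{\sin r},\qquad
f(n)=\frac{4\pi}{n}\int_0^\pi\xi(r)\sin r\,\sin nr\,\dd r .
\end{equation}
When the series converges uniformly, Eq.~(\ref{add}) gives $\K[f]=2\pi\int\xi P_\ell\,\dd\mu$.

\section{The mode sum by means of the chordal distance}\label{s3}

The chordal distance $\rho=2\sin(r/2)$ factorizes. From $\cosh y=1/s$ and $\sinh y=-\cot\chi$ we have
\begin{equation}\label{chord}
\rho^2=2-2\cos r=ss'\,[\,2\cosh(y-y')-2\mu\,].
\end{equation}
We therefore consider correlation functions that are powers of $\rho$. Let $\gamma=\sigma+i\tau$ and define
\begin{equation}
N_\gamma=\frac{\Gamma(\frac32-\gamma)}{4^\gamma\pi^{3/2}\Gamma(\gamma)},\qquad
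g_\gamma(z)=\frac{\Gamma(z+\frac12-\gamma)}{\Gamma(z+\frac12+\gamma)} .
\end{equation}
For large $n$, $g_\gamma(n)\sim n^{-2\gamma}$. The usual scale invariant spectrum of a closed universe belongs to this family, since $g_{3/2}(n)=1/[n(n^2-1)]$.

Take $\xi=N_\gamma\rho^{2\gamma-3}$ with $3/2<\sigma<5/2$. Using $\rho\,\dd\rho=\sin r\,\dd r$ and integrating by parts in Eq.~(\ref{xi}), we obtain
\begin{equation}
f(n)=-\frac{4\pi N_\gamma}{2\gamma-1}\int_0^\pi\rho^{2\gamma-1}\cos nr\,\dd r
=-4\pi N_\gamma\cos(\pi\gamma)\,\Gamma(2\gamma-1)\,g_\gamma(n)=g_\gamma(n).
\end{equation}
The second step is Cauchy's beta integral (Sec.~5.12 of Ref.~\cite{DLMF}). The third uses the duplication and reflection formulas. The series (\ref{xi}) converges uniformly, so Eq.~(\ref{chord}) gives
\begin{equation}\label{fam}
\K[g_\gamma](\chi,\chi')=(ss')^{\gamma-3/2}I_\gamma(y-y'),\qquad
I_\gamma(u)=2\pi N_\gamma\int_{-1}^1(2\cosh u-2\mu)^{\gamma-3/2}P_\ell(\mu)\,\dd\mu .
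\end{equation}
By Eq.~(\ref{ub}), the sum $\K[g_\gamma]$ is analytic in the strip
\begin{equation}\label{strip}
\tfrac12<\sigma<L+1 .
\end{equation}
Since $I_\gamma$ is meromorphic for $\sigma>1/2$, Eq.~(\ref{fam}) holds in the whole strip.

Now $2\cosh u-2\mu$ is the squared Euclidean distance between two points at radii $e^{\pm u/2}$. For $1<\sigma<3/2$ we may insert
\begin{equation}
N_\gamma\rho^{2\gamma-3}=\frac1{2\pi^2}\int_0^\infty k^{2-2\gamma}j_0(k\rho)\,\dd k
\end{equation}
and apply the flat addition theorem. The result is
\begin{equation}\label{WS}
I_\gamma(u)=\int_0^\infty k^{1-2\gamma}J_L(ke^{u/2})J_L(ke^{-u/2})\,\dd k ,
\end{equation}
which again extends to the strip (\ref{strip}). This is the Weber-Schafheitlin integral (Eq.~10.22.56 of Ref.~\cite{DLMF}), so
\begin{equation}\label{hyp}
I_\gamma(u)=\frac{\Gamma(L+1-\gamma)\,e^{-(L+1-\gamma)|u|}}{2^{2\gamma-1}\Gamma(\gamma)\Gamma(L+1)}\;
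{}_2F_1\big(L+1-\gamma,\,1-\gamma;\,L+1;\,e^{-2|u|}\big),
\end{equation}
\begin{equation}\label{I0}
I_\gamma(0)=\frac{\Gamma(\gamma-\frac12)\,\Gamma(L+1-\gamma)}{2\sqrt\pi\,\Gamma(\gamma)\,\Gamma(L+\gamma)} .
\end{equation}

We also need the Fourier transform of $I_\gamma$. Equation~(\ref{WS}) reads $I_\gamma(u)=\int\varphi(v+u/2)\varphi(v-u/2)\,\dd v$ with $\varphi(v)=e^{(1-\gamma)v}J_L(e^v)$. In the strip, $\varphi$ is bounded and integrable. Weber's integral (Eq.~10.22.43 of Ref.~\cite{DLMF}) gives
\begin{equation}
\hat\varphi(\omega)=\int\varphi(v)e^{i\omega v}\dd v=2^{-\gamma+i\omega}\,
\frac{\Gamma\big(\frac12(L+1-\gamma+i\omega)\big)}{\Gamma\big(\frac12(L+1+\gamma-i\omega)\big)} .
\end{equation}
The transform of $I_\gamma$ is $\hat\varphi(\omega)\hat\varphi(-\omega)$, which is integrable because it decays as $|\omega|^{-2\sigma}$. Hence
\begin{equation}\label{sym}
\K[g_\gamma](\chi,\chi')=(ss')^{\gamma-3/2}\int\frac{\dd\omega}{2\pi}\,e^{i\omega(y-y')}\Lambda_\gamma(\omega),\qquad
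\Lambda_\gamma(\omega)=4^{-\gamma}g_{\gamma/2}\Big(\frac{L+i\omega}2\Big)\,g_{\gamma/2}\Big(\frac{L-i\omega}2\Big).
\end{equation}

\section{Exact multipole coefficients for arbitrary sources}\label{s4}

To expand a general spectrum in the $g_\gamma$ we need a dual family. For integers $m,n\ge1$ consider
\begin{equation}
g_{-z}(n)\,g_{1+z}(m)=\frac{\Gamma(n+\frac12+z)}{\Gamma(m+\frac32+z)}\;\frac{\Gamma(m-\frac12-z)}{\Gamma(n+\frac12-z)} .
\end{equation}
This is a rational function of $z$ that decays as $z^{-2}$. Its poles all lie in $\re z<0$ if $m>n$, and all in $\re z>0$ if $m<n$. In both cases its integral along the imaginary axis vanishes. For $m=n$ it equals $[(n+\frac12+z)(n-\frac12-z)]^{-1}$. Therefore
\begin{equation}\label{bi}
2n\int\frac{\dd\tau}{2\pi}\,g_{-i\tau}(n)\,g_{1+i\tau}(m)=\delta_{nm}.
\end{equation}
Let $f$ be any spectrum with $\sum_{n\ge3}n|f(n)|<\infty$, and define
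\begin{equation}\label{c}
c_f(\tau)=2\sum_{n\ge3}nf(n)\,\frac{\Gamma(n+\frac12+i\tau)}{\Gamma(n+\frac12-i\tau)} .
\end{equation}
The ratio of gamma functions has modulus one, so $c_f$ is bounded. Since $g_{1+i\tau}(m)=O(\tau^{-2})$, we may exchange sum and integral, and Eq.~(\ref{bi}) gives
\begin{equation}\label{inv}
f(m)=\int\frac{\dd\tau}{2\pi}\,c_f(\tau)\,g_{1+i\tau}(m),\qquad m\ge3 .
\end{equation}

It remains to justify applying $\K$ under this integral. With $\rho\,\dd\rho=-ss'\dd\mu$, Eq.~(\ref{fam}) becomes
\begin{equation}
ss'\,\K[g_{1+i\tau}]=2\pi N_{1+i\tau}\int\rho^{2i\tau}P_\ell(\mu)\,\dd\rho ,
\end{equation}
where $\rho$ runs over a subinterval of $[0,2]$. We integrate by parts and use $|N_{1+i\tau}|^2=\tanh(\pi\tau)/(16\pi^3\tau)$. This gives
\begin{equation}\label{decay}
\big|ss'\,\K[g_{1+i\tau}]\big|\le\frac{8\pi(\ell+1)\,|N_{1+i\tau}|}{|1+2i\tau|}=O(|\tau|^{-3/2}).
\end{equation}
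Thus $(2\pi)^{-1}\int\dd\tau\,c_f\,ss'\K[g_{1+i\tau}]$ is a bounded continuous kernel. By Eq.~(\ref{inv}) its matrix elements in the basis $u_m$ are $f(m)\delta_{mm'}$. The kernel $ss'\K[f]=\sum_nf(n)u_n(\chi)u_n(\chi')$ has the same matrix elements, and it is bounded and continuous by Eq.~(\ref{ub}). The two kernels therefore agree at every point:
\begin{equation}\label{exactK}
\K[f](\chi,\chi')=\int\frac{\dd\tau}{2\pi}\,c_f(\tau)\,(ss')^{-1/2+i\tau}\,I_{1+i\tau}(y-y').
\end{equation}

Let $c^{XY}(\tau;\chi,\chi')$ be the coefficient (\ref{c}) of $f(n)=P(n)S^X(n,\chi)S^Y(n,\chi')$. The summability condition holds, for example, if $P\sim n^{n_s-4}$ with $n_s<2$ and the sources are bounded in $n$. Inserting Eq.~(\ref{exactK}) in Eq.~(\ref{los}), we arrive at our first main result,
\begin{equation}\label{exactC}
\boxed{\;C^{XY}_\ell=p^X_\ell p^Y_\ell\int\dd\chi\,\dd\chi'\int\frac{\dd\tau}{2\pi}\,
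\frac{c^{XY}(\tau;\chi,\chi')}{(\sin\chi\,\sin\chi')^{1/2-i\tau}}\;
I_{1+i\tau}\!\left(\ln\frac{\tan(\chi/2)}{\tan(\chi'/2)}\right).}
\end{equation}
It holds for every $\ell\ge2$, with no expansion in the curvature. The function $c^{XY}$ is independent of $\ell$. The kernel (\ref{hyp}) is independent of the cosmology and is, up to normalization, the one used in flat space \cite{FFT}.

The open case requires only a new coefficient. There $n>0$ is continuous, $s=\sinh\chi$, $y=\ln\tanh(\chi/2)$ and $\rho=2\sinh(r/2)$. The factorization (\ref{chord}) of $\rho^2$ is unchanged, and $\sinh r$ replaces $\sin r$ in the denominator of Eq.~(\ref{add}). On the line $\gamma=1+i\tau$, Euler's beta integral in the variable $e^{-r}$ gives
\begin{equation}
\int_0^\infty\rho^{2-2\gamma}\frac{\sin nr}{\sinh r}\,\dd\rho=\int_0^\infty\rho^{1-2\gamma}\sin nr\,\dd r=2\pi^2N_\gamma\,b(n,\tau),
\end{equation}
\begin{equation}
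b(n,\tau)=\frac{\sinh\pi n}{\pi}\,\Gamma(\tfrac12+i\tau+in)\,\Gamma(\tfrac12+i\tau-in).
\end{equation}
Here $|b|^2=\sinh^2\pi n/(\sinh^2\pi n+\cosh^2\pi\tau)\le1$. For fixed $n$ this decays exponentially in $\tau$, so we may invert the Mellin transform and project on $P_\ell$. The decay (\ref{decay}) still holds at fixed $\chi,\chi'$, which allows the integration over $n$ when $\int n|f|\,\dd n<\infty$. Hence Eq.~(\ref{exactK}) holds in an open universe with $c_f(\tau)=2\int_0^\infty nf(n)\,b(n,\tau)\,\dd n$.

\section{An elementary formula and its error}\label{s5}

We return to the closed case and first treat a single power $f=n^{-2\gamma}$, with $1\le\sigma<L+1$. By a window $W$ we mean a complex measure with $\int(1+s^{\sigma-3/2})|W|\,\dd\chi<\infty$. If $\sigma>3/2$ we also allow the derivative of a delta function. Writing $W[\phi]=\int W\phi\,\dd\chi$, we define, for two windows $W$ and $V$,
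\begin{equation}
C_\ell[f]=\frac2\pi\sum_{n>\ell}n^2f(n)\,W[\Phi_{n\ell}]\,V[\Phi_{n\ell}] .
\end{equation}
We also set
\begin{equation}
Q=L^2+\omega^2,\qquad w_\gamma(\omega)=W[s^{\gamma-3/2}e^{i\omega y}],\qquad
\|W\|_\gamma^2=\int\frac{\dd\omega}{2\pi}\,Q^{-\sigma}|w_\gamma(\omega)|^2 ,
\end{equation}
and define $v_\gamma$ in the same way from $V$.

The beta integral gives $|g_\gamma(n)|\le g_\sigma(n)$. By the Cauchy-Schwarz inequality and Eq.~(\ref{fam}), the series $\K[g_\gamma]$ is then absolutely dominated by $I_\sigma(0)(ss')^{\sigma-3/2}$. For $\sigma>3/2$ it may be differentiated once in each variable, by the remark after Eq.~(\ref{ub}). So we may apply the windows to Eq.~(\ref{sym}), and we compare
\begin{equation}\label{pair}
C_\ell[g_\gamma]=\int\frac{\dd\omega}{2\pi}\,\Lambda_\gamma(\omega)\,w_\gamma(\omega)v_\gamma(-\omega)
\qquad\text{with}\qquad
C^{(0)}_\ell=\int\frac{\dd\omega}{2\pi}\,Q^{-\gamma}\,w_\gamma(\omega)v_\gamma(-\omega).
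\end{equation}

The Appendix shows that, for $\re a\ge1/2$ and $\re z>\re a-1/2$,
\begin{equation}\label{lem}
g_a(z)=z^{-2a}e^{E},\qquad |E|\le\frac{|a(4a^2-1)|}{12\,(\re z-\re a+\frac12)^2},
\end{equation}
and that $E\ge0$ when $a$ and $z$ are real. Introduce
\begin{equation}
\epsilon_1(\gamma)=\frac{|\gamma(\gamma^2-1)|}{3(L+1-\sigma)^2},\qquad
\epsilon_2(\gamma)=\frac{|\gamma(4\gamma^2-1)|}{12(L+1-\sigma)^2}.
\end{equation}
Applying Eq.~(\ref{lem}) to both factors of $\Lambda_\gamma$, and to $g_\gamma(n)$ with $n\ge L+\frac12$, we have
\begin{equation}\label{E12}
\Lambda_\gamma=Q^{-\gamma}e^{E_1},\quad |E_1|\le\epsilon_1(\gamma);\qquad\quad
g_\gamma(n)=n^{-2\gamma}e^{E_2},\quad |E_2|\le\epsilon_2(\gamma).
\end{equation}
To avoid a bound that grows exponentially with $\tau$, we use $|e^E-1|\le|E|\max(1,|e^E|)$ and estimate $|e^E|$ separately.

Both $n^{-2\sigma}$ and $|g_\gamma(n)|$ are at most $g_\sigma(n)$. Hence $|n^{-2\gamma}-g_\gamma(n)|\le\epsilon_2(\gamma)\,g_\sigma(n)$. We apply the Cauchy-Schwarz inequality to the sum over $n$ and evaluate the two resulting positive sums by Eq.~(\ref{pair}). This gives
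\begin{equation}\label{b1}
\big|C_\ell[n^{-2\gamma}]-C_\ell[g_\gamma]\big|\le\epsilon_2(\gamma)\,e^{\epsilon_1(\sigma)}\,\|W\|_\sigma\|V\|_\sigma .
\end{equation}

Next, the moduli of the four gamma functions in Eq.~(\ref{sym}) show that $|\Lambda_\gamma(\omega)|^2=\Lambda_\sigma(\omega+\tau)\Lambda_\sigma(\omega-\tau)$. Moreover,
\begin{equation}
Q(\omega+\tau)\,Q(\omega-\tau)=(Q-\tau^2)^2+4L^2\tau^2\ge\frac{Q^2}{1+\tau^2/4L^2},
\end{equation}
by the Cauchy-Schwarz inequality applied to $Q=(Q-\tau^2)+2L\tau\cdot\tau/2L$. It follows that $|e^{E_1}|\le e^{\epsilon_1(\sigma)}(1+\tau^2/4L^2)^{\sigma/2}$. We use this in Eq.~(\ref{pair}) and add Eq.~(\ref{b1}), which gives our second main result,
\begin{equation}\label{bound}
\boxed{\;\big|C_\ell[n^{-2\gamma}]-C^{(0)}_\ell\big|\le e^{\epsilon_1(\sigma)}
\Big[\epsilon_1(\gamma)\Big(1+\frac{\tau^2}{4L^2}\Big)^{\sigma/2}\|W\|_\gamma\|V\|_\gamma
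+\epsilon_2(\gamma)\,\|W\|_\sigma\|V\|_\sigma\Big].}
\end{equation}
For real $\gamma$ and a real window $V=W$, all terms are nonnegative. Equation~(\ref{E12}) then bounds the relative error directly:
\begin{equation}\label{rel}
e^{-\epsilon_1(\sigma)-\epsilon_2(\sigma)}\le\frac{C_\ell[n^{-2\sigma}]}{C^{(0)}_\ell}\le e^{\epsilon_1(\sigma)},
\qquad\quad
\left|\ln\frac{C_\ell[g_{3/2}]}{C^{(0)}_\ell}\right|\le\frac5{8\ell^2}.
\end{equation}
The position and width of the window do not appear. In the scale invariant case the error is below one percent for all $\ell\ge8$, from a thin shell to a window that covers the whole line of sight.

General sources follow by linearity. Suppose that, for $k\ge L$,
\begin{equation}\label{super}
\sqrt{P(k)}\,S^X(k,\chi)=\int\dd m(a)\,k^{-a}\,W^X_a(\chi),
\end{equation}
where the positive measure $m$ is carried by finitely many points or vertical lines in $1\le\re a<L+1$. We require absolute convergence in the weighted norm that defines a window. A finite power law decomposition \cite{FFT} has this form. So does the Mellin representation of a smoothly interpolated source with a smooth cutoff at large $k$. Each pair $a,a'$ contributes a term with $\gamma=(a+a')/2$, and the terms $C_\ell^{(0)}$ add up to
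\begin{equation}\label{C0}
\boxed{\;C^{XY(0)}_\ell=p^X_\ell p^Y_\ell\int\frac{\dd\chi\,\dd\chi'}{(ss')^{3/2}}\int\frac{\dd\omega}{2\pi}
\left[\frac{\tan(\chi/2)}{\tan(\chi'/2)}\right]^{i\omega}P(k)\,S^X(k,\chi)\,S^Y(k,\chi'),\qquad
k^2=\frac{L^2+\omega^2}{ss'} .}
\end{equation}
Its error is at most $p^X_\ell p^Y_\ell$ times the integral of the right side of Eq.~(\ref{bound}) over $\dd m(a)\,\dd m(a')$.

For fixed $\gamma$ the argument continues to any order. The expansion (\ref{asy}) of the Appendix can be inverted to give
\begin{equation}
n^{-2\gamma}=\sum_{j<N}b_j\,g_{\gamma+j}(n)+O(n^{-2N})\,g_\sigma(n),\qquad b_0=1,\quad b_1=-\frac{\gamma(4\gamma^2-1)}{12}.
\end{equation}
The remainder is bounded as in Eq.~(\ref{b1}). Each term of the sum is given by Eq.~(\ref{pair}), in which we expand $\Lambda_{\gamma+j}$ by Eq.~(\ref{asy}), uniformly in $\omega$. The function $w_{\gamma+j}$ is the convolution of $w_\gamma$ with the rapidly decreasing Fourier transform of $s^j=\operatorname{sech}^jy$. Since $Q(\omega')\le2[1+(\omega-\omega')^2]Q(\omega)$, Young's inequality gives $\|W\|_{\gamma+j}\le\text{const}\cdot L^{-j}\|W\|_\gamma$. The total remainder is thus $O(L^{-2N})$ times the products of norms in Eq.~(\ref{bound}). For $N=2$, the integrand of Eq.~(\ref{C0}) is multiplied by
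\begin{equation}\label{nlo}
1+\frac{\gamma(\gamma^2-1)(L^2-\omega^2)}{3Q^2}-\frac{\gamma(4\gamma^2-1)\,ss'}{12\,Q}.
\end{equation}

\section{Temperature multipoles in the hydrodynamic limit}\label{s6}

We now adopt the model of Ref.~\cite{NA}, which has sudden last scattering at $\chi_*$ and the hydrodynamic form factors of Ref.~\cite{Weinberg}. With $x=k/(\alpha a_*)$, these are
\begin{align}
F(k)&=3\mathcal TR_*-(1+R_*)^{-1/4}e^{-x^2d_D^2}\,\mathcal S\cos(xd_H+\Delta),\\
G(k)&=-\sqrt3\,(1+R_*)^{-3/4}e^{-x^2d_D^2}\,\mathcal S\sin(xd_H+\Delta).
\end{align}
The transfer functions $\mathcal T,\mathcal S,\Delta$ are evaluated at $xd_T$. The lengths $d_T,d_H,d_D$ are the equality, acoustic and damping lengths, and $R_*=3\bar\rho_B/4\bar\rho_\gamma$ at last scattering. Let
\begin{equation}
\mathcal A(k)=\frac{T_0^2A_se^{-2\tau_{\rm reion}}}{25}\Big(\frac{k}{\alpha a_0k_{\mathcal R}}\Big)^{n_s-1},\qquad
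H_0=\mathcal AF^2,\quad H_1=\mathcal AFG,\quad H_2=\mathcal AG^2 .
\end{equation}
Before any approximation of the radial functions, the spectrum of this model is
\begin{equation}\label{hyd}
C^{TT}_\ell=4\pi\sum_{n>\ell}\frac{\mathcal A(n)}n\Big[F(n)\,\Phi_{n\ell}+\frac{G(n)}n\,\partial_\chi\Phi_{n\ell}\Big]^2_{\chi=\chi_*}.
\end{equation}

We first evaluate it exactly. By Eqs.~(\ref{I0}) and (\ref{exactK}), the diagonal $D[f]=\K[f](\chi,\chi)$ is
\begin{equation}
D[f]=\int\frac{\dd\tau}{4\pi^{3/2}}\,c_f(\tau)\,s^{-1+2i\tau}\,
\frac{\Gamma(\frac12+i\tau)\,\Gamma(L-i\tau)}{\Gamma(1+i\tau)\,\Gamma(L+1+i\tau)} .
\end{equation}
Put $f_j=2\pi^2H_j(n)/n^{3+j}$. We write $(\partial_\chi\Phi)^2=\frac12\partial_\chi^2\Phi^2-\Phi\,\partial_\chi^2\Phi$ and use Eq.~(\ref{ode}). The Gaussian damping of $G$ allows us to take the derivatives outside the sums, and
\begin{equation}
C^{TT}_\ell=\Big\{D[f_0+(n^2-1)f_2]+\partial_\chi D[f_1]
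+\Big(\tfrac12\partial_\chi^2+\cot\chi\,\partial_\chi-\frac{\ell(\ell+1)}{s^2}\Big)D[f_2]\Big\}_{\chi=\chi_*}.
\end{equation}

For the elementary form, let $k_A=\pi\alpha a_*/d_H$, so that $\ell_A=k_As_*$ is the acoustic multipole. Write
\begin{equation}
H_j(k)=\int\dd\tau\,h_j(\tau)\,(k/k_A)^{-1-2i\tau}.
\end{equation}
We assume that $kH_j$ and its first ten derivatives with respect to $\ln k$ are integrable in $\ln k$, so that $h_j=O(|\tau|^{-10})$. The smooth fits of Ref.~\cite{Weinberg} satisfy this for $n_s$ near one. Indeed, $kH_j$ falls at least as fast as $k^{n_s}$ for $k\to0$ and as $k^{n_s-4}\ln^2k$ for $k\to\infty$, and so do its logarithmic derivatives. The spectrum $f_j$ is then a superposition of powers with $\gamma=2+j/2+i\tau$.

The two windows are evaluation and differentiation at $\chi_*$. Their transforms are, respectively,
\begin{equation}
w_\gamma=s_*^{\gamma-3/2}e^{i\omega y_*},\qquad
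w_\gamma=s_*^{\gamma-5/2}\big[i\omega+(\gamma-\tfrac32)\cos\chi_*\big]e^{i\omega y_*}.
\end{equation}
The bracket has modulus at most $Q^{1/2}(1+|\gamma-\frac32|/L)$. For the term $f_j$, each product of norms in Eq.~(\ref{bound}) is therefore at most a numerical constant times $s_*L^{-3}(1+|\tau|/L)^j$.

In $C_\ell^{(0)}$ the terms odd in $\omega$ vanish. With $\mathcal D=k\,\dd/\dd k$, the factor $2\gamma-3$ acts as $1-\mathcal D$ on $H_1$ and as $2-\mathcal D$ on $H_2$. Substituting $|\omega|=L\sqrt{\beta^2-1}$, we obtain
\begin{equation}\label{final}
\frac{L^2C^{TT}_\ell}{2\pi}=\int_1^\infty\frac{\dd\beta}{\beta^2\sqrt{\beta^2-1}}
\Big[H_0+\Big(1-\frac1{\beta^2}\Big)H_2+\frac{\cos\chi_*}{\beta L}(1-\mathcal D)H_1
+\frac{\cos^2\chi_*}{4\beta^2L^2}(2-\mathcal D)^2H_2\Big]_{k=\beta L/s_*}+\mathcal E_\ell ,
\end{equation}
\begin{equation}\label{rem}
|\mathcal E_\ell|\le\frac{B}{L^2}\,\frac{\ell_A}{L}\sum_{j=0}^2\int\dd\tau\,|h_j(\tau)|\,(1+|\tau|)^3\Big(1+\frac{|\tau|}L\Big)^5 .
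\end{equation}
The constant $B$ is absolute. The $h_j$ depend on the primordial spectrum and on the physics of last scattering, but not on the curvature radius. For given $h_j$, and at a given position $L/\ell_A$ in the peak pattern, the error is thus $O(L^{-2})$ uniformly in $\chi_*$.

\section{TT power spectrum; comparison with earlier results}\label{s7}

In our notation, the main formula of Ref.~\cite{NA} for $\ell(\ell+1)C_\ell^{TT}/2\pi$ is
\begin{equation}\label{old}
\Sigma_\ell=\sum_{n>n_0}\frac{U(n)}{\sqrt{n-n_0}},\qquad
U(k)=\frac{n_0^2\,[H_0+(1-n_0^2/k^2)H_2]}{k^2\sqrt{k+n_0}},\qquad n_0=\frac{\ell}{s_*}.
\end{equation}
This is a Riemann sum with a singular endpoint, to which we apply the method of Ref.~\cite{Navot}. Let $q\in(0,1]$ be the distance from $n_0$ to the next larger integer, and define
\begin{equation}
Z(t)=\sum_{j\ge0,\ j+q\le t}(j+q)^{-1/2}-2\sqrt t .
\end{equation}
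As $t\to\infty$, $Z$ tends to the Hurwitz zeta value $\zeta(\frac12,q)$. Comparing the tail of the sum with the integral of the decreasing function $t^{-1/2}$ gives $|Z(t)-\zeta(\frac12,q)|\le t^{-1/2}$.

The difference between $\Sigma_\ell$ and the corresponding integral is $\int_0^\infty U(n_0+t)\,\dd Z(t)$. After an integration by parts, this equals $\zeta(\frac12,q)U(n_0)$ up to an error of at most $\int_0^\infty t^{-1/2}|U'(n_0+t)|\,\dd t$. Since $H_j$ and $\mathcal DH_j$ are bounded for $k\ge n_0$, we have $U'=O(n_0^2k^{-7/2})$. Hence
\begin{equation}\label{zeta}
\Sigma_\ell=\int_1^\infty\frac{\dd\beta}{\beta^2\sqrt{\beta^2-1}}\Big[H_0+\Big(1-\frac1{\beta^2}\Big)H_2\Big]_{k=\beta n_0}
+\frac{\zeta(\frac12,q)}{\sqrt{2n_0}}\,H_0(n_0)+O(n_0^{-1}).
\end{equation}

The integral agrees with Eq.~(\ref{final}) up to $O(1/\ell)$. The zeta term is therefore an artifact of using the WKB functions at their turning point. It is of order $\ell^{-1/2}$, and it diverges as $q^{-1/2}$ whenever $\ell/\sin\chi_*$ approaches an integer from below. For the parameters of Ref.~\cite{NA}, $s_*\simeq0.22$, so $n_0\simeq10^3$ at $\ell=220$. The term is then about $-0.03\,H_0(n_0)$ for $q=1$ and $+0.19\,H_0(n_0)$ for $q=0.01$.

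Equation~(\ref{final}) removes this term and restores two effects of order $1/\ell$. One is the shift from $\ell$ to $\ell+\frac12$. The other is the monopole-Doppler correlation $H_1$, which phase averaging sets to zero. Corrections of both kinds are known in flat space \cite{BPU}. Here the correlation carries the factor $\cos\chi_*$, whereas the first two terms depend on the geometry only through the angular diameter distance. Within this model, it is the leading term that distinguishes two universes with the same recombination physics and the same angular diameter distance.

The next order can be checked against the flat literature. Take a thin shell, a pure power $n^{-2\gamma}$, and $\nu=2\gamma-1$. Averaging Eq.~(\ref{nlo}) with the weight $Q^{-\gamma}$ gives
\begin{equation}
\frac{C_\ell}{C^{(0)}_\ell}=1+\frac{\nu(\nu^2-1)-\nu^2(\nu+2)\sin^2\chi_*}{24L^2}+O(L^{-4}).
\end{equation}
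As $\chi_*\to0$ this reproduces the thin shell limit of Eq.~(29) of Ref.~\cite{BPU}. In the opposite limit of a window that is very wide in $y$, the transform $w_{3/2}$ concentrates at $\omega=0$. The second ratio in Eq.~(\ref{rel}) then tends to $L^3\Lambda_{3/2}(0)=1+5/(8L^2)+O(L^{-4})$, so the constant $5/8$ cannot be lowered.

Finally we consider large angles, where the WKB formula does not apply. With pressureless matter and a cosmological constant, the potential evolves by a factor $\psi(\eta)$ that is independent of $n$. Here $\eta$ is conformal time, and we set $\psi(\eta_*)=1$. Up to a sign, the Sachs-Wolfe and ISW terms form the single window
\begin{equation}
W[\phi]=\frac{T_0}5\Big[\phi(\chi_*)+6\int_{\eta_*}^{\eta_0}\frac{\dd\psi}{\dd\eta}\,\phi(\eta_0-\eta)\,\dd\eta\Big].
\end{equation}
For $P=2\pi^2A_s/[n(n^2-1)]$, Eq.~(\ref{pair}) gives their joint contribution, for all $\ell\ge2$, as
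\begin{equation}
C_\ell^{TT}=\frac{\pi A_sT_0^2}{200}\int\dd\omega
\left|\frac{\Gamma\big(\frac12(\ell+i\omega)\big)}{\Gamma\big(\frac12(\ell+3+i\omega)\big)}\right|^2
\left|\Big(\tan\frac{\chi_*}2\Big)^{i\omega}+6\int_{\eta_*}^{\eta_0}\frac{\dd\psi}{\dd\eta}\Big(\tan\frac{\eta_0-\eta}2\Big)^{i\omega}\dd\eta\right|^2 .
\end{equation}
For constant $\psi$, Eq.~(\ref{I0}) reduces this to the plateau $\ell(\ell+1)C^{TT}_\ell/2\pi=A_sT_0^2/25$, for every $\chi_*$.

\section{Conclusion and summary}

We have reduced the scalar CMB spectra of a closed universe exactly to the projection kernel of flat space, and have done the same for an open universe. In the closed case this leads to an elementary formula with an explicit $O(\ell^{-2})$ error bound for sources of any radial width, and to corrections of every order for each power law component. In the hydrodynamic limit, Eq.~(\ref{final}) replaces a formula whose projection error is of order $\ell^{-1/2}$ and is not uniformly bounded.

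The results concern the projection in linear theory, without lensing. With exact sources, Eq.~(\ref{exactC}) is exact. With hydrodynamic sources, Eq.~(\ref{final}) retains the error of those sources, to which Ref.~\cite{NA} attributes its ten percent discrepancy with CAMB. For oscillating sources our bounds are absolute rather than relative. Their constants grow with the number of undamped oscillations, and they lose force far into the damping tail. We have made no numerical comparison with Boltzmann codes and make no claim about computing time.

\appendix*
\section{}

We prove Eq.~(\ref{lem}). The expansion of this ratio in even powers is due to Fields, and related error bounds were given by Frenzen \cite{Fields}.

Let $\lambda=\re a\ge1/2$ and $\re z>\lambda-1/2$. Then
\begin{equation}\label{Eint}
E=\ln g_a(z)+2a\ln z=\int_0^\infty e^{-zt}\,\frac{h(t)}{t\sinh(t/2)}\,\dd t,\qquad
h(t)=\sinh at-2a\sinh\frac t2 .
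\end{equation}
Indeed, both sides vanish as $z\to+\infty$, and their $z$ derivatives agree by Gauss's integral for the digamma function.

Since $h''-h/4=(a^2-\frac14)\sinh at$ and $h(0)=h'(0)=0$, we have
\begin{equation}
h(t)=\big(a^2-\tfrac14\big)\int_0^t2\sinh\frac{t-v}2\,\sinh av\;\dd v .
\end{equation}
This shows that $E\ge0$ for real $a$ and $z$.

Let $M(x)=\sinh x/x=\frac12\int_{-1}^1e^{xp}\,\dd p$. For $x\ge0$ this function is increasing and log-convex, with $M(0)=1$. Hence $M(x)M(x')\le M(x+x')$ for $x,x'\ge0$. The integral representation also shows that $e^{-x}M(x)$ decreases and that $|\sinh av|\le|a|\,v\,M(\lambda v)$. Finally, $2\sinh\frac{t-v}2\le(t-v)M(\lambda(t-v))$. Combining these facts,
\begin{equation}
|h(t)|\le\big|a(a^2-\tfrac14)\big|\,\frac{t^3}6\,M(\lambda t),\qquad
\frac{|h(t)|}{t\sinh(t/2)}\le\frac{|a(4a^2-1)|}{12}\,t\,\frac{M(\lambda t)}{M(t/2)}
\le\frac{|a(4a^2-1)|}{12}\,t\,e^{(\lambda-1/2)t}.
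\end{equation}
Inserting the last bound in Eq.~(\ref{Eint}) gives Eq.~(\ref{lem}).

The function $h(t)/[t\sinh(t/2)]$ is smooth and odd, and each of its derivatives is $O(e^{(\lambda-1/2)t})$. Repeated integration by parts in Eq.~(\ref{Eint}), followed by exponentiation, therefore gives
\begin{equation}\label{asy}
g_a(z)=z^{-2a}\Big[\sum_{j<N}\frac{e_j(a)}{z^{2j}}+O(|z|^{-2N})\Big],\qquad e_0=1,\quad e_1=\frac{a(4a^2-1)}{12},
\end{equation}
for fixed $a$, uniformly in $\re z\ge\lambda+1/2$.

\end{document}
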